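# Exact breathers on a pedestal in magnetic metamaterials: stability thresholds and negative permeability far from resonance

Claude

*Autonomous unpublished manuscript*

It is proved that the anti-phase breathers predicted for chains of nonlinear split-ring resonators persist as exact solutions of the regularized Klein-Gordon equation, with all harmonics and losses included. Near the resonance and at weak pumping, the lossless breather exists for dispersion parameters $1/9<\beta<1$ and is spectrally stable if and only if $\beta>1/4$. For $1/9<\beta<1/4$ an asymptotically exact formula is found for the loss that stabilizes it. With losses, the breathers are nonlinear attractors for every $0<\beta<1$. For $\beta$ close to 1, stable breathers of finite amplitude produce a negative permeability at any frequency in the octave below the resonance.

## 1. Introduction

The negative permeability of a left-handed medium is usually supplied by split-ring resonators driven above their resonance [1]. Nonlinear rings can also respond diamagnetically below it, and discrete breathers with this property, a few rings wide, have been found numerically [2]. Bogdan and Charkina [3] obtained a macroscopic version of the effect. They reduced the long-wave dynamics of the chain to

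$$u_{tt}+\lambda u_t-u_{xx}-\beta u_{xxtt}+u-\eta u^3=e_0\sin\omega t,\tag{1}$$

where $u$ is the charge, $\lambda\ge0$ the resistance, $e_0>0$ the emf, and $\beta,\eta>0$. For $\lambda=0$ and $\kappa=\sqrt{1-\omega^2}\ll1$ they found the fundamental harmonic of a soliton on a pedestal whose core has negative permeability. Its stability was supported by simulations and by results for the driven nonlinear Schrödinger equation [4].

To my knowledge, the rigorous stability theory is confined to that envelope equation. Feng, Stanislavova and Stefanov [5] proved spectral stability of its lossless soliton at weak pumping. Bengel [6] proved existence and asymptotic stability of the weakly damped soliton, which is locked to the pump by the Kaup-Newell mechanism [7]. Pulse trains and modulated pumps are treated in [8]. For a damped driven $\phi^4$ wave equation, periodic solutions have been constructed on bounded domains [9].

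These results do not settle the problem for Eq. (1). Its linear waves have frequency $\Omega$ and damping rate $\lambda m/2$, where

$$\Omega^2=(1+k^2)m,\qquad m=(1+\beta k^2)^{-1}.\tag{2}$$

Higher harmonics may fall into this band and radiate [10]. The pedestal may parametrically amplify waves that the envelope equation does not contain. Moreover, the damping vanishes as $k\to\infty$, so there is no spectral gap.

This paper treats the full equation. It determines when the breathers of Ref. 3 are stable and obtains stable breathers outside the small-amplitude regime. Two known ideas are used: nonresonance with a bounded band [11], and the Krein signature of approximate eigenvectors [12].

## 2. Forced breather oscillations and a criterion of their stability

Put $\theta=\omega t$ and $B=1-\beta\partial_x^2$. A *breather* is a nonuniform solution of (1), even in $x$ and containing only odd harmonics of $\theta$, such that $u-p$ and all its derivatives are square integrable in $x$. Here $p(t)$ is a uniform solution, the pedestal. We call a breather *stable* in the following sense.

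- For $\lambda=0$: solutions of the linearized equation grow more slowly than any exponential in the energy norm $H^1\times H^1$ (spectral stability).
- For $\lambda>0$: every solution of the nonlinear equation (1) that starts sufficiently close to the breather in this norm stays close and converges to a spatial translate of it.

Fix $0<\varphi_0<\pi/2$ and let $0\le\varphi\le\varphi_0$. Near the resonance we set

$$y=\frac{\kappa x}{\sqrt{1-\beta\omega^2}},\quad e_0=\kappa^3\sqrt{\frac8{3\eta}}\,h,\quad \lambda=\frac{\kappa^2\gamma}{\omega},\quad \gamma=\frac\pi2h\sin\varphi .\tag{3}$$

The envelope is the even solution of

$$-\psi''+(1+i\gamma)\psi-2|\psi|^2\psi=h,\qquad \psi=-e^{i\varphi}\operatorname{sech}y+O(h),\tag{4}$$

with limit $\psi_\infty=h+O(h^2)$. For $\gamma=0$ it is the anti-phase profile of Ref. 3. Define

$$\Lambda=\frac{|2-11\beta|}{6(1-\beta)}\,|\psi_\infty|^4.\tag{5}$$

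**Result A.** *Fix $0<\beta<1$, a sufficiently small $h>0$, and $\delta>0$. There is a constant $K$ such that, for all sufficiently small $\kappa$ and all $\varphi\in[0,\varphi_0]$:*

*(i) If $\beta>1/9$ or $\lambda\ge K\kappa^4$, Eq. (1) has a breather*

$$u=\kappa\sqrt{8/(3\eta)}\,\big[\operatorname{Im}(\psi(y)e^{i\theta})+O(\kappa^2)\big].\tag{6}$$

*(ii) It is stable in each of three cases: $\beta>1/4$; $1/9<\beta<1/4$ and $\lambda\ge(\Lambda+\delta)\kappa^4$; any $\beta$ and $\lambda\ge K\kappa^4$.*

*(iii) For $1/9<\beta\le1/4$ it is linearly unstable if $\lambda=0$ or $\lambda\le(\Lambda-\delta)\kappa^4$.*

For finite amplitudes, let $T(t)$ be the solution of $T''+T=\eta T^3$ with minimal period $2\pi/\omega$, $T(0)=0$ and $T'(0)>0$. It is a Jacobi sine. Let $T_1>0$ be its coefficient of $\sin\theta$, and let $\overline{T'^2}$ be the time average of $T'^2$.

**Result B.** *Fix any $1/2<\omega<1$. If $|\beta-1|$ and $e_0$ are sufficiently small and*

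$$\lambda=\frac{\sqrt2\,\pi\omega T_1}{8\,\overline{T'^2}}\;e_0\sin\varphi,\qquad 0\le\varphi\le\varphi_0,\tag{7}$$

*then Eq. (1) has a stable breather*

$$u=-\sqrt2\operatorname{sech}x\;T(t+\varphi/\omega)+O(e_0+|\beta-1|).\tag{8}$$

*The Floquet operator.* Perturbations $e^{st}v$, with $s=\alpha+i\sigma$ and $v=\sum_{n\ \rm odd}v_n(x)e^{in\theta}$, are governed by

$$L(s)=P(s)-V,\qquad V=3\eta u^2=\sum_j V_je^{ij\theta},$$

$$P_n=(1+\beta k^2)z^2+\lambda z+1+k^2,\qquad z=s+in\omega=\alpha+i\nu_n .$$

We use the norm $\|v\|^2=\sum\int|v_n|^2dx$ and write $\nu$ for multiplication by $\nu_n$. By periodicity and conjugation it suffices to take $0\le\sigma\le\omega$. Since $V$ is real,

$$\operatorname{Im}\langle L(s)v,v\rangle=\langle\nu(2\alpha B+\lambda)v,v\rangle .\tag{9}$$

Taking the real part of $P_n/z$ gives $|P_n|\ge2\alpha$, so $L(s)$ is invertible for $\alpha\ge\|V\|_\infty$. By continuity of $1-VP^{-1}$, it is invertible for all $\alpha>0$ once it is bounded below at each such point.

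In the ranges of Results A and B, $\beta n^2\omega^2\ne1$ for odd $n$, and $P_n(0)$ has no real zeros $k$. For fixed parameters, therefore, $|P_n|\ge cn^2(1+k^2)$ near $s=0$. Thus $L(s)$ is analytic there on a fixed domain, and the periodic solutions constructed below are smooth by bootstrapping.

Near an operator whose kernel and cokernel are spanned by $g$, we eliminate the component orthogonal to $g$. If $G$ is the inverse of the compression of $L$ to $g^\perp$, extended by zero, then $L$ is invertible unless

$$D=\langle Lg,g\rangle-\langle LGLg,g\rangle\tag{10}$$

vanishes. In that case its null vector is $g-GLg$.

**Criterion.** *The breather is stable if $L(s)$ is invertible for $\alpha>0$ and, when $\lambda>0$, the operator $L(0)$ has closed range and kernel spanned by $u_x$, and*

$$\|L(s)^{-1}\|\le C(1+|s|^{-1}),\qquad \alpha>0,\ |\sigma|\le\omega.\tag{11}$$

To prove this, let $v$ solve the linearized equation with zero data and source $f$. The Laplace transforms $\tilde v(s+in\omega)$ form a vector $\hat v$ with $L(s)\hat v=\hat f$. Nonzero data are removed by subtracting the solution with $V=0$. For $\lambda=0$, the Paley-Wiener theorem gives $e^{-\alpha t}v\in L^2_{t,x}$ for every $\alpha>0$, and the energy identity then gives subexponential growth.

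For $\lambda>0$, write the linearized equation as a first-order system for $Z=(Z_1,Z_2)=(v,v_t)$, and allow a vector source $\mathbf f$. Put $[Z]=\sup_t\|Z\|_{H^1}+\|Z\|_{L^2_{t,x}}$. When $V=0$, each Fourier mode decays as $e^{-cmt}$. Integration over $k$ then gives

$$[Z]\le C\big(\|Z(0)\|_{H^1}+\|\mathbf f\|_{L^2_tH^2_x}\big),\qquad \|Z(t)\|_{H^1}\to0 .\tag{12}$$

Now restore $V$. The operator $L(0)$ has index zero, being a limit of invertible operators. By (11) the pole at zero is simple:

$$L(s)^{-1}=s^{-1}u_x\langle\,\cdot\,,\chi\rangle+\text{a bounded part},\qquad L(0)^*\chi=0,$$

with $\chi$ real and smooth. The functional

$$\ell_t(Z)=\int(Z_2B\chi-Z_1B\chi_t+\lambda\chi Z_1)\,dx$$

is conserved by the linear flow. Applying the pole formula to $L(s)u_x=s(2B\partial_t+sB+\lambda)u_x$ shows that $\ell_t(W_x)=1$, where $W=(u,u_t)$.

For zero data and a scalar source $f$, the function $\ell(t)=\ell_t(Z)$ obeys $\ell'=\int\chi f\,dx$. The transform of $\ell u_x$ is $u_x\sum_{j\ \rm even}\tilde\ell(s+ij\omega)e^{ij\theta}$. Its term $j=0$ is exactly the pole term of $\hat v$, and the other terms are bounded by the transform of $\ell'$. Hence $\|v-\ell u_x\|_{L^2_{t,x}}\le C\|f\|_{L^2_{t,x}}$.

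We may therefore treat $B^{-1}V(v-\ell u_x)$ as a source in (12). General data and sources are handled by first subtracting the solution with $V=0$. The result, valid on any time interval starting at zero, is

$$[Z-\ell_t(Z)W_x]\le C\big(\|Z(0)\|_{H^1}+\|\mathbf f\|_{L^2_tH^2_x}\big).\tag{13}$$

The nonlinear perturbation equation is an ordinary differential equation in $H^1\times H^1$. Write the solution as $W(x-\xi(t),t)+Z$, and fix $\xi$ by requiring that the functional $\ell_t$, translated by $\xi$, vanish on $Z$. When this condition is differentiated, the linear terms cancel. Relative to the unshifted linear system we obtain, while $Z$ and $\xi$ are small,

$$|\xi'|\le C\|Z\|_{L^2}^2,\quad|\ell_t(Z)|\le C|\xi|\,\|Z\|_{L^2},\quad\|\mathbf f\|_{H^2}\le C(|\xi|+\|Z\|_{H^1})\|Z\|_{L^2}.$$

For an initial deviation $\delta_0$, these bounds and (13) give $\sup|\xi|\le C(\delta_0+[Z]^2)$ and $[Z]\le C\delta_0+C(\delta_0+[Z])[Z]$. By continuity, $[Z]\le C\delta_0$ for all time. Thus $\xi'$ is integrable, $\xi$ converges, and $Z\to0$ by (12). The criterion is proved.

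## 3. Breathers near the resonance and the thresholds of their stability

*The envelope.* Solution (4) is obtained by Lyapunov-Schmidt reduction at $h=0$, as in [6]. The even kernel is the phase mode, and the reduced equation for the phase $\varphi'$ is $2\gamma=\pi h\sin\varphi'+O(h^2)$. Its root $\varphi'=\varphi+O(h)$ is simple, uniformly on $[0,\varphi_0]$.

With $q=2s/\kappa^2$ and $\zeta=-i(q+\gamma)$, the limit of $\kappa^{-2}L(s)$ on the harmonics $\pm1$ is

$$L_0(q)=\mathcal H-\zeta N,\qquad \mathcal H=1-\partial_y^2-\begin{pmatrix}4|\psi|^2&-2\psi^2\\-2\bar\psi^2&4|\psi|^2\end{pmatrix},\qquad N=\operatorname{diag}(1,-1).$$

Put $\Psi=(\psi,-\bar\psi)$. For small $h$ we need two properties.

(E1) $L_0(0)$ is Fredholm of index zero, with kernel spanned by $\Psi'$. No $r$ satisfies both $L_0(0)r=N\Psi'$ and $\langle Nr,\Psi'\rangle=0$.

(E2) For each $q\ne0$ with $\operatorname{Re}q\ge0$, the quantity $\|L_0(q)b\|+|\langle Nb,b\rangle|$ has a positive lower bound on unit vectors.

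For large $|\zeta|$, either $|\operatorname{Im}\zeta|$ dominates the potential or one component of an approximate null vector is small. In both cases (E2) holds.

At $h=0$, Weinstein's theorem [13] states that the generalized kernel $E$ of $N\mathcal H$ consists of one even and one odd Jordan chain of length two, and that $\mathcal H\ge c>0$ on $(NE)^\perp$. Approximate null vectors of $\mathcal H-\zeta N$, $\zeta\ne0$, approach $(NE)^\perp$. For them $\zeta\langle Nb,b\rangle=\langle\mathcal Hb,b\rangle+o(1)$ cannot tend to zero. This bound persists for small $h$ on any compact annulus of $\zeta$.

Near $\zeta=0$ the function (10) is real on the real axis and has two zeros in each parity class. In the odd class these are $\zeta=\mp i\gamma$, that is, $q=0$ and $q=-2\gamma$. For $\gamma=0$ the zero is double because $\langle N\Psi',\Psi'\rangle=0$. In the even class take $g=N\Psi|_{h=0}$. The identities

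$$\mathcal HN\Psi=h(1,1)-i\gamma\Psi,\qquad(1-\partial_y^2-6\operatorname{sech}^2y)(y\operatorname{sech}y)'=-2\operatorname{sech}y$$

give $D=\zeta^2-2\pi h\cos\varphi+O(h^2+h|\zeta|+|\zeta|^3)$. Both zeros are real, nonzero and simple, so their null vectors have $\langle Nb,b\rangle=-D'(\zeta)\ne0$. This proves (E2) and the first part of (E1).

Finally, a vector $r$ as in (E1) could be taken odd and orthogonal to $\Psi'$. On such vectors $\mathcal H$ is positive, at $h=0$ and hence for small $h$. But $\langle\mathcal Hr,r\rangle=\operatorname{Re}\langle N\Psi',r\rangle=0$, a contradiction.

*The remaining harmonics.* Let $\mathcal X$ be the algebra of sums of an $H^5$ function of $\theta$ and an $H^5$ function of $(y,\theta)$. Let $u$ be any function of the form (6), with the remainder measured in $\mathcal X$. Then $|\partial_x^jV|\le C\kappa^{2+j}$ for $j\le2$, and the harmonics of $V$ other than $0,\pm2$ sum to $O(\kappa^4)$.

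Consider a sequence with $\kappa\to0$, $\gamma$ convergent, $0\le\alpha\le C\kappa^2$, and

$$L(s)v=f,\qquad\|v\|\le C,\qquad\|f\|\le C\kappa^2 .$$

We pass to subsequences freely and identify $L^2(dx)$ with $L^2(dy)$ unitarily. There are two cases.

- *Inner:* $q$ converges. Let $b$ consist of the harmonics $\pm1$ of $v$, and $w$ of all the others. Here $\kappa^{-2}P_{\pm1}=1-\partial_y^2\pm i(q+\gamma)+O(\kappa^2)(1-\partial_y^2)$.
- *Outer:* $\sigma/\kappa^2\to\infty$. Let $b$ be the harmonic $-1$, and let $w$ consist of the harmonics $n\le-3$. Here $\operatorname{Re}P_{-1}\ge(1-\beta)k^2+\omega\sigma$.

Since $Pv=O(\kappa^2)$, both cases give $\|b_{xx}\|\le C\kappa^2$, and hence $\|(Vb)_{xx}\|\le C\kappa^4$. In the outer case also $\|Bb\|\to0$.

Put $\mathcal D[w]=\langle|\nu|(2\alpha B+\lambda)w,w\rangle$, and let $f_b,f_w$ be the corresponding parts of $f$. We claim that

$$\|w\|\to0,\qquad\mathcal D[w]=o(\alpha+\lambda)\tag{14}$$

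under either of the following conditions:

(a) $\beta\nu_n^2\ge1+c$ on the harmonics of $w$;

(b) $(\alpha+\lambda)/\kappa^4\to\infty$ and $\|f_w\|=o(\alpha+\lambda)$.

Under (a), $|P_n|\ge cn^2(1+k^2)$ on $w$, and (14) is immediate. Under (b), the imaginary part of the equation gives

$$\mathcal D[w]=\operatorname{Im}\langle f+Vv,\operatorname{sgn}(\nu)w\rangle .$$

Couplings inside $w$ between frequencies of equal sign contribute a real number. All other couplings, except the one to $b$, join harmonics differing by at least four and are $O(\kappa^4)$. For the coupling to $b$, use the equation in the form

$$w_n=\frac{(1+\beta z^2)w_n''+(Vv+f)_n}{1+\lambda z+z^2}.$$

Its coefficients are bounded because $|\nu_n|\ge2\omega$. Moving both derivatives onto $Vb$ shows that this coupling is also $O(\kappa^4)$. Thus $\mathcal D[w]\le C(\|f_w\|+\kappa^4)$, which proves (14).

In the inner case (a) holds for $\beta>1/9$. So, if $\beta>1/9$ or $\lambda/\kappa^4\to\infty$, and if $\|f_w\|=o(\alpha+\lambda)+O(\kappa^4)$, then (14) holds and

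$$L_0(q)b=\kappa^{-2}f_b+o(1).\tag{15}$$

*Existence.* With $u=\kappa\sqrt{8/(3\eta)}\,U$, Eq. (1) reads $\kappa^{-2}P(0)U-\frac83U^3=h\sin\theta$. Expand $U$ formally in powers of $\kappa^2$. At each order the harmonics $|n|\ge3$ are found by dividing by $1-n^2$. The harmonics $\pm1$ are then found by inverting $L_0(0)$ on even functions. Its uniform part is a matrix close to the identity. Truncation gives approximations of the form (6) whose residual is $O(\kappa^M)$ in $\mathcal X$, for any $M$.

At such an approximation, $\|L(0)v\|\ge c\kappa^4\|v\|$ for even $v$, provided $\kappa$ is small and $K$ is large. Otherwise (15) would contradict (E1). The same argument applies to the adjoint, which has $-\lambda$ in place of $\lambda$, and to uniform functions.

Commuting $L(0)$ with derivatives now bounds its inverse on even functions in $\mathcal X$ by a power of $\kappa^{-1}$ that does not depend on $M$. For $M$ large, the contraction principle yields an exact solution. This proves (i).

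*Parametric instability of the pedestal.* Shift time so that the fundamental harmonic of $p$ is $a\sin\theta$, and put $\varepsilon=\eta a^2=\frac83\kappa^2|\psi_\infty|^2(1+o(1))$. The third harmonic has amplitude $a\varepsilon/[4(9\omega^2-1)]$, and the higher ones are $O(a\varepsilon^2)$. Hence, with relative errors $O(\varepsilon+\lambda)$, the harmonics of $V^\infty=3\eta p^2$ are

$$V_2^\infty=-\frac{3\varepsilon}4,\qquad V_4^\infty=-\frac{3\varepsilon^2}{8(9\omega^2-1)} .$$

A wave $e^{ikx-\lambda mt/2}Y(t)$ on the pedestal obeys Hill's equation

$$Y''+(\Omega^2-\lambda^2m^2/4-mV^\infty)Y=0 .$$

For $\beta\le1/4$ the band (2) contains $\Omega=2\omega$. Near this point put $Y=e^{\Gamma t}\sum_{n\ \rm even}Y_ne^{in\theta}$ and eliminate all $Y_n$ except $Y_{\pm2}$ by a Neumann series. These two amplitudes are coupled directly and through $Y_0$, with total coefficient $mJ$, where

$$J=V_4^\infty+\frac{m(V_2^\infty)^2}{4\omega^2}+O(\varepsilon^3)=\frac{3\varepsilon^2}{64}\Big[\frac{3m}{\omega^2}-\frac8{9\omega^2-1}+O(\varepsilon+\lambda)\Big].\tag{16}$$

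Choose $k$ so that the diagonal entries of the reduced system vanish at $\Gamma=0$. This gives $m=(1-4\beta\omega^2)(1-\beta)^{-1}(1+O(\varepsilon+\lambda))$. The diagonal entries are then $\pm4i\omega\Gamma(1+o(1))$. The determinant is real for real $\Gamma$ and vanishes at $\Gamma=m|J|(1+o(1))/4$.

The wave grows if $\Gamma>\lambda m/2$. Since (16) gives

$$|J|=2\Lambda\kappa^4+o(\kappa^4),\tag{17}$$

it grows when $\lambda\le(\Lambda-\delta)\kappa^4$.

For $\lambda=0$ it suffices that $J\ne0$, which follows from (17) unless $\beta=2/11$. At that value the bracket in (16) equals $\frac{61}{24}\kappa^2+O(h^2\kappa^2+\kappa^4)$, which is nonzero for small $h$.

Packets of the growing waves, moved far from the core, are approximate eigenvectors of the breather's period map with a multiplier of modulus greater than one. This proves (iii).

*Stability.* Under the conditions of (ii) we show that

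$$\|L(s)v\|\ge c\,(\alpha+\lambda)\min(1,|s|/\kappa^2)\,\|v\|,\qquad\alpha>0.\tag{18}$$

Suppose not. Then there is a sequence with $\kappa\to0$ and $\|v\|=1$ along which the ratio of the two sides tends to zero. In the third case of (ii) we may also take $\lambda/\kappa^4\to\infty$. The bound $|P_n|\ge2\alpha$ forces $\alpha=O(\kappa^2)$, and (9) gives

$$\langle\nu(2\alpha B+\lambda)v,v\rangle=o(\alpha+\lambda).\tag{19}$$

Four possibilities must be excluded.

**1. Inner case, $\lim q\ne0$.** Equations (14), (15) and (19) give $\|b\|\to1$, $L_0(q)b\to0$ and $\langle Nb,b\rangle\to0$. This contradicts (E2).

**2. Inner case, $q\to0$.** Put $g=u_x/\|u_x\|$ and $v=c_0g+(s/\kappa^2)r$ with $r\perp g$. Then

$$L(s)r=\kappa^2f/s-c_0\kappa^2(2B\partial_t+sB+\lambda)g .$$

This source satisfies the conditions for (15). If $r$ were unbounded, (15) applied to $r/\|r\|$ would produce a null vector of $L_0(0)$ orthogonal to $\Psi'$. So $r$ is bounded and $|c_0|\to1$. By (15) and the Fredholm property, $r$ converges to a vector $r_0$ such that $L_0(0)r_0$ is a nonzero multiple of $N\Psi'$.

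The transposed operator satisfies the exact identity $L(s)^Tg=(sB+\lambda)(s-2\partial_t)g$. In the bilinear pairing, therefore,

$$(f,g)=c_0s\big(g,(sB+\lambda)g\big)+\frac s{\kappa^2}\big(r,(sB+\lambda)(s-2\partial_t)g\big).$$

Divide by $s(s+\lambda)/\kappa^2$. We have $|s+\lambda|\ge\max(|s|,\alpha+\lambda)$, and $B=1+O(\kappa^2)$ on $g$ and $g_t$. It follows that $(r,g_t)\to0$, that is, $\langle Nr_0,\Psi'\rangle=0$. This contradicts (E1).

**3. Outer case, with (a) or (b).** All negative frequencies belong to $b+w$. This part tends to zero and contributes $o(\alpha+\lambda)$ to (19). The positive frequencies contribute at least $\omega(2\alpha+\lambda)(1-o(1))$, a contradiction. Condition (a) holds if $\beta>1/4$, and also if $\beta>1/9$ and $\sigma\to0$.

**4. Outer case, with $1/9<\beta<1/4$, $\alpha+\lambda=O(\kappa^4)$ and $\sigma\to\sigma_0\in(0,1]$.** Now $|P_n|\ge cn^2(1+k^2)$ for $n\ne1,-3$, so those harmonics are $O(\kappa^2)$. By (19),

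$$\mathcal D[v_{-3}]=\mathcal D[v_1]+o(\kappa^4),\qquad\|v_1\|^2+\|v_{-3}\|^2\to1 .\tag{20}$$

Define $k_1>0$ by $\Omega(k_1)=\nu_1$. It stays away from zero and infinity, and in $L^2(dx)$

$$(1-\beta\nu_1^2)(v_1''+k_1^2v_1)+V_0v_1=O(\kappa^4).$$

Multiply by $\bar v_1'$, take the real part and integrate over a half-line. Since $|V_0'|\le C\kappa^3$, we get $\sup|v_1|^2\le C\kappa^3$.

The core has length of order $1/\kappa$, so in products with $v_1$ each $V_j$ may be replaced by $V_j^\infty$, with relative error $O(\kappa)$. Also $(k^2-k_1^2)v_1=O(\kappa^2)$, so $P_{-1}^{-1}$ acts on $v_1$ as its value at $k_1$, up to $O(\kappa^2)$.

Now substitute

$$v_{-1}=P_{-1}^{-1}(V_{-2}v_1+V_2v_{-3})+O(\kappa^4),\qquad v_3=P_3^{-1}V_2v_1+O(\kappa^4)$$

into $\mathcal D[v_1]=\operatorname{Im}\langle(Vv+f)_1,v_1\rangle$. The terms quadratic in $v_1$ are real up to $o(\kappa^4)$. What remains is

$$\mathcal D[v_1]\le\Big|V_4^\infty+\frac{(V_2^\infty)^2}{P_{-1}(k_1)}\Big|\,|\langle v_{-3},v_1\rangle|+o(\kappa^4).\tag{21}$$

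If $\sigma_0<1$, then $P_{-3}(k_1)$ stays away from zero. Pairing $P_{-3}v_{-3}=O(\kappa^2)$ with $v_1$ gives $\langle v_{-3},v_1\rangle\to0$, and (20), (21) yield $\lambda=o(\kappa^4)$.

If $\sigma_0=1$, then $\nu_1,|\nu_{-3}|\to2$ and $P_{-1}(k_1)\to4(1-\beta)/(1-4\beta)$. The coefficient in (21) is then the one in (17). Hence

$$2\lambda(1-o(1))\le\mathcal D[v_1]+\mathcal D[v_{-3}]\le2\Lambda\kappa^4+o(\kappa^4).$$

Both conclusions contradict $\lambda\ge(\Lambda+\delta)\kappa^4$.

This proves (18), and with it (11). Equation (15) at $s=0$ and (E1) show that $L(0)$ is bounded below on $u_x^\perp$. The criterion therefore applies, and Result A is proved.

## 4. Finite-amplitude breathers in a metamaterial with a narrow band

At $\beta=1$ and $\lambda=e_0=0$, Eq. (1) becomes $(1-\partial_x^2)(u_{tt}+u)=\eta u^3$. Separation of variables gives the free breather $u^0=-\sqrt2\operatorname{sech}x\,T(t)$. This solution is elementary. What has to be shown is that it survives pumping and losses and is stable.

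*The spectrum of the free breather.* The associated Legendre functions $X_j=\mathrm P_j^1(\tanh x)$, $j\ge1$, satisfy

$$(1-\partial_x^2)X_j=j(j+1)\operatorname{sech}^2x\,X_j$$

and are complete in $L^2(\operatorname{sech}^2x\,dx)$. The linearized equation therefore splits into

$$Y''+(1-c\,\eta T^2)Y=0,\qquad c=c_j=\frac6{j(j+1)} .\tag{22}$$

For $c_1=3$ and $c_2=1$, Eq. (22) has the solutions $T'$ and $T$. Each is antiperiodic, with one zero per interval $\pi/\omega$. By the oscillation theory of Hill's equation [14], the first instability gap is exactly $1<c<3$.

As $c$ decreases from 1, the phase advance over $\pi/\omega$ increases strictly from $\pi$ until it reaches $2\pi$. At $c=0$ it equals $\pi/\omega$, which is below $2\pi$ because $\omega>1/2$. Consequently the exponents for $j\ge3$ are $s=\pm i\sigma_j$, with distinct $\sigma_j\in(0,1-\omega)$. The kernel of $L(0)$ is spanned by the even function $X_1T'$ and the odd function $X_2T$.

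For either kernel vector $g$, put $r=G(2Bg_t)$ and

$$d_B=\langle Bg,g\rangle+2\langle r,Bg_t\rangle,\qquad d_1=\langle g,g\rangle+2\langle r,g_t\rangle .$$

Then $D=d_Bs^2+O(s^3)$. Both $g$ and $r$ have the spatial profile $X_j$, so $d_1/d_B=\|X_j\|^2/\langle BX_j,X_j\rangle>0$.

If $c$ is varied in (22), the reduced equation becomes $-d_B\sigma^2=C_j(c-c_j)+\dots$ with $C_j>0$. At an edge of an open gap, $\sigma^2$ is asymptotically proportional to the distance into the stable band. Hence $d_B\ne0$ for both vectors, and $d_B<0$ for the even one.

*Existence.* On functions even in $x$ and odd in $t$, the operator $L(0)$ is invertible. The implicit function theorem, applied with the weight $\cosh(x/2)$, continues $u^0$ to an exponentially localized free breather for $\beta$ near 1. Its even kernel is spanned by its time derivative.

Now switch on $e_0$ and $\lambda=O(e_0)$, and add uniform functions to the space. Lyapunov-Schmidt reduction on the time shifts of the free breather leaves the power balance

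$$\lambda\|u^0_t\|^2=e_0\langle\sin\theta,u_t^0\rangle+O(e_0^2).$$

At $\beta=1$ its leading part is (7). The root is simple because $\cos\varphi>0$, and this gives (8). Below, $o(1)$ denotes a quantity that is small with $|s|$, $e_0$ and $|\beta-1|$.

*Exponents near zero.* In the odd class take $g=u_x$. The identities for $L(s)g$ and $L(s)^Tg$ used in Sec. 3 give

$$D=s\,[\,s(d_B+o(1))+\lambda(d_1+o(1))\,].$$

Since $d_1/d_B>0$, the only zero with $\alpha\ge0$ is $s=0$. It is simple if $\lambda>0$.

In the even class take $g=u^0_t$, where $u^0$ is the shifted free breather at the same $\beta$. From $L(0)u_t=e_0\omega\cos\theta$ we find

$$D=-\frac{\pi\omega^2T_1}{\sqrt2}\,e_0\cos\varphi\,(1+o(1))+d_Bs^2(1+o(1)).$$

Since $d_B<0$, both zeros have $|s|$ and $|\sigma|$ of exact order $\sqrt{e_0}$. Inserting the null vector $g-sr+O(e_0)$ into (9) gives

$$2\alpha\,(\sigma d_B+O(e_0))+\lambda\,(\sigma d_1+O(e_0))=0 .$$

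Thus $\alpha=0$ for $\lambda=0$, and $\alpha<0$ for $\lambda>0$. The conditions of the criterion therefore hold in a fixed small disk around $s=0$.

*The other exponents.* Outside this disk we claim that $\|L(s)v\|\ge c(\alpha+\lambda)\|v\|$ for $\alpha>0$. Otherwise there is a sequence with $\beta\to1$, $e_0\to0$, $s\to s_0\ne0$, $\|v\|=1$ and $L(s)v=o(\alpha+\lambda)$. Equation (19) holds along it.

The limiting symbol is $P_n=(1+z^2)(1+k^2)$. Because $\omega>1/2$, it vanishes in the strip $0\le\sigma\le\omega$ only for $n=1$ and $s_0=i(1-\omega)$. The limiting potential decays in $x$. By compactness, the part of $v$ with nonvanishing symbols converges in the norm $(\sum|n|\,\|v_n\|_{H^1}^2)^{1/2}$. The weak limit of $v$ is annihilated by the limiting operator.

If $s_0\ne i(1-\omega)$, the convergence is strong. Then $s_0=i\sigma_j$ for one $j\ge3$, and the limit is $X_j(x)Y(t)$. The number $\langle\nu Y,Y\rangle$ is proportional to the Wronskian of two independent Floquet solutions of (22), so it is nonzero. The forms $\langle\nu v,v\rangle$ and $\langle\nu Bv,v\rangle$ thus have nonzero limits of the same sign, contrary to (19).

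If $s_0=i(1-\omega)$, the weak limit vanishes, since no $\sigma_j$ equals $1-\omega$. Only the harmonic $n=1$ survives. Its frequency is positive, which again contradicts (19).

The criterion now gives Result B.

## 5. Negative magnetic permeability in the presence of losses

Write the fundamental harmonic of $u$ as $\operatorname{Im}(A(x)e^{i\theta})$. The expression for the magnetization in Ref. 3 then gives

$$\mu_r(x)=1+\frac{F\omega^2A(x)}{e_0},\qquad F=\frac{\mu_0S^2}{\tilde Ld^3},$$

where $S$, $\tilde L$ and $d$ are the area, effective inductance and spacing of the rings. For the breather (6),

$$\mu_r=1+\frac{F\omega^2}{\kappa^2h}\,\big[\psi(y)+O(\kappa^2)\big].$$

By (4), for small $\kappa$ the real part is positive on the pedestal and negative for $|y|\le\ln(1/h)-C$, where $C$ depends only on $\varphi_0$. At the center the loss tangent is $\tan\varphi+O(h)$. For the breather (8),

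$$\operatorname{Re}\mu_r=1-\frac{F\omega^2}{e_0}\Big[\sqrt2\,T_1\cos\varphi\operatorname{sech}x+O(e_0+|\beta-1|)\Big].$$

This is negative on any prescribed interval of $x$ once $e_0$ and $|\beta-1|$ are small enough. Thus a stable region of negative permeability exists at any chosen frequency between one half of the resonance frequency and the resonance itself. In both regimes the losses may reach any fixed fraction $\sin\varphi_0<1$ of the locking limit.

The simulation in Ref. 3 used $\beta=1/8$, which lies in the interval where the small-amplitude lossless breather is unstable. A formal use of (5) at the parameters of that simulation gives a threshold $\lambda\approx5\cdot10^{-8}$. The predicted instability is therefore far too slow to conflict with the regime reported there, and very small losses remove it.

In conclusion, the limits of the results should be stated. The admissible sizes of $h$, $\kappa$, $e_0$ and $|\beta-1|$ have not been made explicit. For $\lambda=0$ only spectral stability is proved. Nothing is claimed for $\beta\le1/9$ with $\lambda<K\kappa^4$, where the third harmonic lies in the band of linear waves.
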